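\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{thm:main}}
\newtheorem*{ThmB}{Theorem \ref{thm:LHF}}
\newtheorem*{ThmC}{Theorem \ref{thm:ext}}
\newtheorem*{ThmD}{Theorem \ref{thm:brown}}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Fin}{\mathcal{F}\mathit{in}}
\newcommand{\OFin}{\mathcal{O}_{\Fin}}
\newcommand{\EFin}{\mathrm{E}_{\Fin}}
\newcommand{\Fcd}{\operatorname{\mathfrak{F}cd}}
\newcommand{\Hcd}{\operatorname{\mathcal{H}_{\Fin}cd}}
\newcommand{\Mcd}{\operatorname{\mathcal{M}_{\Fin}cd}}
\newcommand{\Ocd}{\operatorname{\mathcal{O}_{\Fin}cd}}
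\newcommand{\gdFin}{\operatorname{gd}_{\Fin}}
\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\LHF}{\mathbf{LH}\mathfrak{F}}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title[Mackey functors and proper actions]{Mackey cohomological dimension and proper actions on contractible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare several dimensions attached to the proper actions of a discrete group $G$. St.~John-Green proved that the $\fF$-cohomological dimension $\Fcd G$ is the Bredon cohomological dimension with coefficients in cohomological Mackey functors. In Section \ref{sec:M} we prove the same equality with arbitrary Mackey functors as coefficients, for every group and over every commutative ring. This was previously known when the finite subgroups of $G$ have bounded length.

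In Section \ref{sec:G} we show that $\Fcd$ is the Gorenstein cohomological dimension for all groups in the class $\LHF$, and that it is subadditive under all group extensions.

In Section \ref{sec:B} we show that these equalities do not extend to the minimal dimension $n_G$ of a contractible proper $G$-CW-complex. Whenever $d\le n\le 3d/2$ there is a virtually torsion-free group with $\vcd G=d$ and $n_G=n$. Thus the weak form of Brown's question has a negative answer in every dimension $d\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

We describe the background in three parts, stating each result next to the question that it answers.

\subsection{Mackey and cohomological Mackey functors}

Let $\Fin$ be the family of finite subgroups of a group $G$, let $\EFin G$ be the classifying space for proper actions, and let $\gdFin G$ be the least dimension of a model for it. The algebraic counterpart of $\gdFin G$ is the Bredon cohomological dimension $\Ocd G$. Allowing only Mackey functors as coefficients gives the dimension $\Mcd G$ of Mart\'{\i}nez-P\'erez and Nucinkis \cite{MPN}, and allowing only cohomological Mackey functors gives $\Hcd G$. Nucinkis defined a further invariant $\Fcd G$ using relative homological algebra \cite{Nuc99}. A main theorem of St.~John-Green's thesis \cite[\S 4.5]{SJG} is the equality in the chain
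\begin{equation}\label{eq:chain}
 \Fcd G=\Hcd G\le \Mcd G\le \Ocd G .
\end{equation}
The last inequality is strict for the groups of Leary and Nucinkis \cite{LN}. The other inequality is an equality if $G$ is virtually torsion-free, when both sides are $\vcd G$ \cite{MPN}. Degrijse proved that it is an equality whenever there is a bound on the lengths of the chains of finite subgroups of $G$ \cite[Theorem A]{Deg}. We show that no hypothesis is needed.

\begin{ThmA}
For every group $G$, and over every commutative ring, $\Mcd G=\Fcd G$.
\end{ThmA}

B\'arcenas, Degrijse and Patchkoria identified $\Mcd G$ over $\ZZ$ with the least dimension of a stable model for $\EFin G$, that is, a model in proper $G$-spectra \cite{BDP}. The theorem therefore gives $\Fcd G$ a geometric meaning for all groups.

\subsection{Gorenstein cohomological dimension}

For the rest of the introduction the coefficient ring is $\ZZ$. The Gorenstein cohomological dimension satisfies $\Gcd G\le\Fcd G$, and St.~John-Green proved equality when $\Fcd G$ is finite \cite[\S 5.2]{SJG}. He deduced equality for the groups in Kropholler's class $\HF$ whose finite subgroups have bounded order. He also deduced that $\Fcd$ is subadditive under extensions when the middle group has finite $\Fcd$, and asked whether it is subadditive in general \cite[\S\S 1.6, 5.3]{SJG}. Using his theorem, we remove the extra assumptions from both deductions. Here $\LHF$ is the class of groups whose finitely generated subgroups lie in $\HF$.

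\begin{ThmB}
If $G\in\LHF$ then $\Gcd G=\Fcd G=\Mcd G$.
\end{ThmB}

\begin{ThmC}
If $N$ is a normal subgroup of $G$ then $\Fcd G\le\Fcd N+\Fcd G/N$.
\end{ThmC}

\subsection{The invariant $n_G$ and Brown's question}

Write $n_G$ for the least dimension of a contractible $G$-CW-complex with finite stabilisers. Then $\Fcd G\le n_G\le\gdFin G$, the first inequality coming from a theorem of Bouc and Kropholler--Wall \cite{Bouc,KW}. In \cite[\S\S 1.4, 1.5]{SJG} it is asked whether $\Mcd G$ is related to $n_G$, and whether $\Fcd G$ and $n_G$ can differ. Theorem \ref{thm:main} gives $\Mcd G\le n_G$. For virtually torsion-free groups the second question is the weak form of Brown's question \cite[VIII.11]{Brown}: is $n_G=\vcd G$?

Leary and Petrosyan found Coxeter groups with $\vcd G=2$ and $n_G=3$ \cite[Theorem 1.3]{LP}. These groups have $\Ocd G=2$ and act properly on acyclic $2$-complexes, so the obstruction is special to dimension $2$ and disappears on taking direct products. The same paper contains groups with $\vcd G=2m$ and $\Ocd G=3m$ \cite[Corollary 1.2]{LP}, but those act properly on acyclic complexes of dimension $2m$. As far as we know, the weak form of the question has been open whenever $\vcd G\ge3$; see also \cite{PP}.

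\begin{ThmD}
Let $d$ and $n$ be integers with $2\le d\le n\le 3d/2$. There is a virtually torsion-free group $\Gamma$, with a cocompact model for $\EFin\Gamma$, such that
\[
 \vcd\Gamma=d\qquad\text{and}\qquad n_\Gamma=\gdFin\Gamma=n .
\]
Moreover, every $\FF_2$-acyclic proper $\Gamma$-CW-complex has dimension at least $n$.
\end{ThmD}

So $n_G$ cannot be added to the equalities of Theorem \ref{thm:main}, even up to an additive constant.

We do not settle the conjecture of Kropholler and Mislin that $n_G<\infty$ implies $\gdFin G<\infty$, although its analogue for stable models is Corollary \ref{cor:stable}. Nor do we settle the conjecture of Nucinkis that $\Fcd G<\infty$ implies $\Ocd G<\infty$ \cite{Nuc00}, or decide whether $\Gcd G=\Fcd G$ for all groups.

\section{Preliminaries}

Throughout, $R$ is a commutative ring and $WH=N_GH/H$. A $G$-set is \emph{proper} if its stabilisers are finite, and a \emph{proper permutation module} is a module $R[S]$ with $S$ proper.

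\subsection{Mackey functors}

A Mackey functor $M$ for $G$ assigns an $R$-module $M(S)$ to each proper $G$-set $S$ with finitely many orbits. It has a contravariant structure $M^*$ and a covariant structure $M_*$, it takes disjoint unions to direct sums, and it satisfies base change for pullback squares. Equivalently, it consists of modules $M(K)=M(G/K)$ for $K\in\Fin$, together with restrictions $\res^K_L$, transfers $\tr^K_L$ and conjugations $x\mapsto{}^gx$ satisfying Green's axioms \cite[\S 4.1]{SJG}. These include the Mackey formula
\[
 \res^K_L\tr^K_H x=\sum_{g\in L\backslash K/H}\tr^L_{L\cap{}^gH}\res^{{}^gH}_{L\cap{}^gH}{}^gx .
\]
We call $M$ \emph{cohomological} if $\tr^K_L\res^K_L$ is always multiplication by $|K:L|$.

We write $H^*_{\OFin}(G,M)$ for Bredon cohomology, which depends only on $M^*$. Given a model $X$ for $\EFin G$, it is the cohomology of the cochain complex
\[
 C^n(X,M)=\prod_S M(S),
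\]
where $S$ runs over the orbits of $n$-cells of $X$. The dimension $\Mcd G$ is the supremum of the degrees in which this cohomology is non-zero for some Mackey functor \cite{MPN}. The same holds for $\Hcd G$ and cohomological Mackey functors \cite[\S 4.3]{SJG}.

\subsection{$\fF$-cohomological dimension}

An exact complex of $RG$-modules is \emph{$\fF$-split} if it is contractible over every finite subgroup. The projectives relative to the $\fF$-split short exact sequences are called \emph{$\fF$-projective}, and they include the direct summands of proper permutation modules. By definition $\Fcd G$ is the least length of an $\fF$-split resolution of $R$ by $\fF$-projectives \cite{Nuc99}. The next two lemmas are standard.

\begin{Lemma}\label{lem:perm}
$\Fcd G\le d$ if and only if $R$ has an $\fF$-split resolution of length at most $d$ by direct summands of proper permutation modules.
\end{Lemma}
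\begin{proof}
A model for $\EFin G$ is equivariantly contractible for each finite subgroup, so its cellular chain complex $C_*$ is an $\fF$-split resolution of $R$ by proper permutation modules. If $\Fcd G\le d$ then the cokernel of $C_{d+1}\to C_d$ is $\fF$-projective. It is an $\fF$-split quotient of $C_d$, hence a summand, and we may truncate there. The converse is clear.
\end{proof}

\begin{Lemma}\label{lem:weyl}
$\Fcd WH\le\Fcd G$ for every finite subgroup $H$ of $G$.
\end{Lemma}
\begin{proof}
Take $H$-fixed points of a resolution as in Lemma \ref{lem:perm}. The orbit sums give an isomorphism $R[S]^H\cong R[H\backslash S]$, and $H\backslash S$ is a proper $WH$-set if $S$ is a proper $G$-set. If $K/H\le WH$ is finite, then a $K$-equivariant contraction restricts to a $K/H$-equivariant contraction of the fixed points.
\end{proof}

\subsection{The Burnside ring}

Let $K$ be finite. An element $a$ of the Burnside ring $B(K)$ is determined by its \emph{marks} $\varphi_D(a)$ for $D\le K$, where $\varphi_D$ is the ring homomorphism counting $D$-fixed points. Restriction preserves marks, and
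\begin{equation}\label{eq:marks}
 \varphi_D(\tr^K_La)=\sum_{gL\in K/L,\ D^g\le L}\varphi_{D^g}(a).
\end{equation}
For any Mackey functor $M$, the ring $B(K)$ acts on $M(K)$, with $[K/L]$ acting as $\tr^K_L\res^K_L$. The action is compatible with restriction and conjugation, and it satisfies the Frobenius relations
\[
 a\cdot\tr x=\tr(\res a\cdot x),\qquad \tr(b\cdot\res y)=\tr b\cdot y .
\]

Let $\mu$ be the M\"obius function of the subgroup lattice. Following Gluck \cite{Gluck}, put
\[
 \varepsilon_K=\sum_{L\le K}|L|\,\mu(L,K)\,[K/L].
\]
Its mark at $D$ is $\sum_{g\in K}\sum_{L\ge D^g}\mu(L,K)$, which is $|K|$ if $D=K$ and is zero otherwise. In particular $\varepsilon_K$ restricts to zero on every proper subgroup. By \eqref{eq:marks}, the element $\tr^K_L\varepsilon_L$ has mark $|N_KL|$ at the conjugates of $L$ and mark zero elsewhere. This proves the first two facts below. The third is due to Dress \cite{Dress}; see also \cite[\S 9]{TW}. In it, $O^p(D)$ is the smallest normal subgroup of $D$ whose quotient is a $p$-group, and $J$ is \emph{$p$-perfect} if $O^p(J)=J$.

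\begin{enumerate}
\item[(B1)] $\sum_{L\le K}\tr^K_L\varepsilon_L=|K|$, where the sum is over all subgroups of $K$.
\item[(B2)] If all the marks of $a\in B(K)_{(p)}$ lie in $p|K|\ZZ_{(p)}$, then $a\in pB(K)_{(p)}$.
\item[(B3)] If $J$ is a $p$-perfect normal subgroup of $K$, there is an idempotent $f_J\in B(K)_{(p)}$ whose mark at $D$ is $1$ if $O^p(D)=J$ and is zero otherwise.
\end{enumerate}

The idempotent $f_J$ for $K$ restricts to the idempotent $f_J$ for any subgroup between $J$ and $K$, so we leave $K$ out of the notation.

\section{Cohomological dimension for Mackey functors}\label{sec:M}

This section builds up to Theorem \ref{thm:main}. Fix a group $G$ and an integer $d\ge\Fcd G$. We call a Mackey functor, for $G$ or for one of its Weyl groups, \emph{$d$-bounded} if the Bredon cohomology of that group with these coefficients vanishes above degree $d$. By \eqref{eq:chain} and Lemma \ref{lem:weyl},
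\begin{equation}\label{eq:start}
 \text{every cohomological Mackey functor for a Weyl group $WH$ is $d$-bounded.}
\end{equation}

Reduction to Weyl groups is also Degrijse's strategy in \cite{Deg}. In place of an induction on the length of finite subgroups, we use infinite descending filtrations which terminate at each finite subgroup separately.

\subsection{Closure properties}

\begin{Lemma}\label{lem:closure}\leavevmode
\begin{enumerate}
\item Products and extensions of $d$-bounded functors are $d$-bounded. So is the quotient of a $d$-bounded functor by a $d$-bounded subfunctor.
\item Let $M=M_0\supseteq M_1\supseteq\cdots$ be subfunctors with every $M_j/M_{j+1}$ $d$-bounded. Suppose that for each finite subgroup $K$ there is a $j$ with $M_j(K)=0$. Then $M$ is $d$-bounded.
\end{enumerate}
\end{Lemma}
\begin{proof}
The functor $C^*(X,-)$ is exact and commutes with products, which gives (1).

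For (2), let $c\in C^n(X,M)$ be a cocycle with $n>d$. Since $M_j/M_{j+1}$ is $d$-bounded, we can choose inductively $b_j\in C^{n-1}(X,M_j)$ such that
\[
 c-\delta(b_0+\dots+b_j)\in C^n(X,M_{j+1}).
\]
On each orbit of cells only finitely many $b_j$ are non-zero, so $b=\sum_jb_j$ is a cochain. For each $j$ the tail $\sum_{i>j}b_i$ takes values in $M_{j+1}$, and hence so does $c-\delta b$. Therefore $c=\delta b$.
\end{proof}

Let $H$ be a finite subgroup. The $WH$-orbits in $(G/K)^H$ correspond to the $K$-conjugacy classes of subgroups $H'\le K$ which are $G$-conjugate to $H$, and conjugation identifies their stabilisers with the groups $N_KH'/H'$. So $S\mapsto S^H$ takes proper $G$-sets with finitely many orbits to $WH$-sets of the same kind. It preserves pullbacks and disjoint unions. Any Mackey functor $L$ for $WH$ therefore gives a Mackey functor for $G$,
\[
 \Phi_HL:S\longmapsto L(S^H),
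\]
which vanishes at $K$ unless $H$ is subconjugate to $K$.

\begin{Lemma}\label{lem:Phi}
$H^*_{\OFin}(G,\Phi_HL)\cong H^*_{\OFin}(WH,L)$.
\end{Lemma}
\begin{proof}
If $X$ is a model for $\EFin G$ then $X^H$ is a model for $\EFin WH$, and $C^*(X,\Phi_HL)=C^*(X^H,L)$.
\end{proof}

\subsection{Torsion Mackey functors}

In the next two lemmas $p$ is a prime and $M$ is a Mackey functor for $G$ with $pM=0$, so that $B(K)_{(p)}$ acts on $M(K)$. For a finite $p$-perfect subgroup $J$ and a finite subgroup $K/J$ of $WJ$, set
\[
 L_J(K/J)=f_JM(K).
\]
These submodules are preserved by restriction, by conjugation in $N_GJ$ and, because of the Frobenius relations, by transfer. Thus $L_J$ is a Mackey functor for $WJ$. For finite groups the following decomposition is due to Th\'evenaz and Webb \cite[\S\S 9, 10]{TW}.

\begin{Lemma}\label{lem:decomp}
As contravariant functors, $M\cong\prod_J\Phi_JL_J$, where $J$ runs over representatives of the conjugacy classes of finite $p$-perfect subgroups of $G$.
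\end{Lemma}
\begin{proof}
Apply $M^*$ to the map $G\times_{N_GJ}S^J\to S$, and then multiply by $f_J$ on each orbit. This defines a map $M(S)\to L_J(S^J)$ which is natural in $S$. At $S=G/K$ the product of these maps is
\[
 \alpha:M(K)\longrightarrow\bigoplus_Jf_JM(N_KJ),\qquad y\longmapsto\big(f_J\res^K_{N_KJ}y\big)_J,
\]
where $J$ now runs over representatives of the $K$-conjugacy classes of $p$-perfect subgroups of $K$. We claim that the sum $\beta$ of the transfers $\tr^K_{N_KJ}$ is inverse to $\alpha$.

The composite $\beta\alpha$ is multiplication by $\sum_J\tr^K_{N_KJ}f_J$. By \eqref{eq:marks}, the mark of $\tr^K_{N_KJ}f_J$ at $D$ is $1$ if $O^p(D)$ is $K$-conjugate to $J$ and is zero otherwise. So the sum is $1$.

Now let $x\in f_{J'}M(N_KJ')$. The Mackey formula and the Frobenius relations give
\[
 f_J\res^K_{N_KJ}\tr^K_{N_KJ'}x=\sum_{g\in N_KJ\backslash K/N_KJ'}\tr_{D_g}^{N_KJ}\big(\res f_J\cdot\res{}^gf_{J'}\cdot\res{}^gx\big),
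\]
with all the restrictions on the right taken to $D_g=N_KJ\cap{}^g(N_KJ')$. The product of the two idempotents has all marks zero unless $J={}^gJ'$. This happens only if $J=J'$ and $g\in N_KJ$, in which case the term is $x$. So $\alpha\beta$ is the identity too.
\end{proof}

\begin{Lemma}\label{lem:LJ}
Each $L_J$ is $d$-bounded.
\end{Lemma}
\begin{proof}
Write $L=L_J$. For a finite subgroup $U=K/J$ of $WJ$, let $I(U)\subseteq B(U)$ be the kernel of $\varphi_1$. We show first that $I(U)$ acts nilpotently on $L(U)$.

An element $a\in I(U)$ acts on $L(U)=f_JM(K)$ as $f_J\tilde a$, where $\tilde a\in B(K)$ is the inflation of $a$. The mark of $f_J\tilde a$ at $D$ is zero unless $O^p(D)=J$. In that case $D/J$ is a $p$-group and the mark is
\[
 \varphi_{D/J}(a)\equiv\varphi_1(a)=0\pmod p .
\]
A product of $j$ such elements has all its marks divisible by $p^j$. By (B2), and since $pM=0$, we get $I(U)^jL(U)=0$ as soon as $p^{j-1}\ge|K|$.

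Now define
\[
 L^{(j)}(U)=\sum_{U'\le U}\tr^U_{U'}\big(I(U')^jL(U')\big).
\]
These submodules are preserved by transfer and conjugation. They are preserved by restriction, by the Mackey formula and because restriction preserves $\varphi_1$. We obtain subfunctors $L=L^{(0)}\supseteq L^{(1)}\supseteq\cdots$, and for each $U$ the previous paragraph shows that $L^{(j)}(U)=0$ for large $j$.

The Frobenius relations give $I(U)L^{(j)}(U)\subseteq L^{(j+1)}(U)$. As $[U/U']-|U:U'|$ lies in $I(U)$, each $L^{(j)}/L^{(j+1)}$ is cohomological. Now use \eqref{eq:start} and Lemma \ref{lem:closure}(2).
\end{proof}

\begin{Prop}\label{prop:torsion}
Let $M$ be a Mackey functor for $G$ such that each $M(K)$ is annihilated by a positive integer, which may depend on $K$. Then $M$ is $d$-bounded.
\end{Prop}
\begin{proof}
If $M$ is annihilated by a prime, combine Lemmas \ref{lem:decomp}, \ref{lem:LJ}, \ref{lem:Phi} and \ref{lem:closure}(1). In general, choose a sequence of primes $p_1,p_2,\dots$ in which every prime occurs infinitely often, and apply Lemma \ref{lem:closure}(2) to $M_j=p_1\cdots p_jM$.
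\end{proof}

\subsection{The general case}

The next lemma is an integral form of the well-known splitting of rational Mackey functors for finite groups.

\begin{Lemma}\label{lem:theta}
For every Mackey functor $M$ for $G$ there is a morphism of Mackey functors $\theta:F\to M$ such that $F$ is $d$-bounded and, for each finite $K$, the kernel and cokernel of $\theta(K)$ are annihilated by $|K|$.
\end{Lemma}
\begin{proof}
For $H$ finite, let $V_H\subseteq M(H)$ consist of the elements restricting to zero on all proper subgroups of $H$. This is an $R[WH]$-module. Its fixed quotient functor
\[
 (V_H)_-:T\longmapsto (R[T]\otimes_RV_H)_{WH}
\]
is a cohomological Mackey functor for $WH$, whose covariant structure is the obvious one and whose contravariant structure sums over fibres. Let
\[
 F=\bigoplus_H\Phi_H(V_H)_- ,
\]
with one $H$ from each conjugacy class of finite subgroups. Only finitely many summands are non-zero at any given $K$, so the sum is also a product. By \eqref{eq:start} and Lemmas \ref{lem:Phi} and \ref{lem:closure}(1), $F$ is $d$-bounded.

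A point $s\in S^H$ determines a $G$-map $\hat s:G/H\to S$, and for $x\in V_H$ we put $\theta[s\otimes x]=M_*(\hat s)x$. This is well defined on coinvariants and commutes with the covariant structures. Given $q:S'\to S$, the pullback of $\hat s$ along $q$ is $G\times_Hq^{-1}(s)$. It has one orbit $G/H$ for each $H$-fixed point of $q^{-1}(s)$, and $x$ restricts to zero on all its other orbits. Base change now shows that $\theta$ commutes with the contravariant structures.

At a finite subgroup $K$ we have
\[
 F(K)=\Big(\bigoplus_{H\le K}V_H\Big)_K,\qquad \theta[x]=\tr^K_Hx\quad\text{for }x\in V_H .
\]
Define $\psi:M(K)\to F(K)$ by $\psi(y)=\sum_{L\le K}[\varepsilon_L\res^K_Ly]$. This makes sense because $\varepsilon_L$ restricts to zero on proper subgroups of $L$. By (B1), $\theta\psi=|K|$.

Let $x\in V_H$, and expand $\varepsilon_L\res^K_L\tr^K_Hx$ by the Mackey formula. Proper restrictions of ${}^gx$ vanish and $\varepsilon_L$ annihilates proper transfers, so only the terms with $L={}^gH$ remain. Also $\varepsilon_Hx=|H|x$, because $[H/L]$ annihilates $x$ for $L<H$. Hence
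\[
 \psi\theta[x]=\sum_{gH\in K/H}|H|\,[{}^gx]=|K|\,[x].\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:main}
For every group $G$, and over every commutative ring, $\Mcd G=\Fcd G$.
\end{Theorem}
\begin{proof}
By \eqref{eq:chain} we may assume that $d=\Fcd G$ is finite, and we must show that every Mackey functor $M$ is $d$-bounded. Take $\theta:F\to M$ as in Lemma \ref{lem:theta}. Its kernel and cokernel are $d$-bounded by Proposition \ref{prop:torsion}. By Lemma \ref{lem:closure}(1) so is its image $F/\ker\theta$, and then so is $M$.
\end{proof}

Over $\ZZ$, combining this with $\Fcd G\le n_G$ and with the description of $\Mcd G$ in \cite[\S 4]{BDP} gives the following.

\begin{Cor}\label{cor:stable}
The least dimension of a stable model for $\EFin G$ is $\Fcd G$. In particular, a group acting properly on a contractible complex of dimension $n$ has a stable model for $\EFin G$ of dimension at most $n$.
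\end{Cor}

\section{Gorenstein dimension and group extensions}\label{sec:G}

In this section $R=\ZZ$. We use three known facts.
\begin{enumerate}
\item[(G1)] $\Gcd G\le\Fcd G$, with equality if $\Fcd G<\infty$ \cite[\S\S 1.6, 5.2]{SJG}.
\item[(G2)] $\Gcd$ does not increase on passing to subgroups, and it is subadditive under extensions \cite[\S 2]{BDT}.
\item[(G3)] The augmented cellular chain complex of a finite-dimensional contractible $G$-CW-complex is $\fF$-split \cite{Bouc,KW}.
\end{enumerate}

\begin{Lemma}\label{lem:stab}
Suppose that $\ZZ$ has an $\fF$-split resolution of length $r$ by direct summands of permutation $\ZZ G$-modules, all of whose stabilisers $H$ satisfy $\Fcd H\le d$. Then $\Fcd G\le d+r$.
\end{Lemma}
\begin{proof}
Induction from $H$ to $G$ preserves proper permutation modules. By the double coset formula it also preserves $\fF$-split complexes. So, by Lemma \ref{lem:perm}, each term of the resolution has $\fF$-projective dimension at most $d$. Dimension shifting along the $\fF$-split resolution finishes the proof.
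\end{proof}

\subsection{Hierarchically decomposable groups}

The class $\HF$ is the smallest class which contains the finite groups, and which contains every group acting on a finite-dimensional contractible CW-complex with cell stabilisers in the class \cite{Kro}.

\begin{Theorem}\label{thm:LHF}
If $G\in\LHF$ then $\Gcd G=\Fcd G=\Mcd G$.
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:main} and (G1), it is enough to show that $\Fcd G$ is finite whenever $d=\Gcd G$ is finite.

Suppose that $G$ acts on a finite-dimensional contractible complex, and that $\Gcd H=\Fcd H$ for all cell stabilisers $H$. Then $\Fcd H\le d$ by (G2), so $\Fcd G<\infty$ by (G3) and Lemma \ref{lem:stab}. This proves the theorem for $\HF$.

For $\LHF$ we use induction on the cardinality. If $G$ is not finitely generated, write it as the union of a continuous well-ordered chain of subgroups $G_\alpha$, which are finitely generated if $G$ is countable and of smaller cardinality otherwise. Then $\Mcd G_\alpha=\Gcd G_\alpha\le d$.

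Let $X$ be the realisation of the poset of non-empty finite subsets of $G$, which is a model for $\EFin G$. Let $X_\alpha$ be spanned by the subsets lying in a single left coset of $G_\alpha$. The $X_\alpha$ form a continuous chain of $G$-subcomplexes with union $X$, and $X_\alpha\cong G\times_{G_\alpha}\EFin G_\alpha$. For any Mackey functor, the Bredon cohomology of $X_\alpha$ therefore vanishes above degree $d$, and that of the pair $(X_{\alpha+1},X_\alpha)$ vanishes above degree $d+1$. So if $c$ is a cocycle on $X$ of degree greater than $d+1$, any solution of $\delta b=c$ on $X_\alpha$ extends to a solution on $X_{\alpha+1}$. By transfinite induction $c$ is a coboundary, and $\Fcd G\le d+1$.
\end{proof}

\subsection{Group extensions}

Gandini reduced subadditivity to the case of finite extensions \cite{Gan}. For these we use an algebraic version of Serre's argument \cite[VIII.3.1]{Brown}. It is carried out simplicially so that the splittings are preserved.

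\begin{Lemma}\label{lem:finiteindex}
If $N$ is a normal subgroup of finite index in $H$ then $\Fcd H\le\Fcd N$.
\end{Lemma}
\begin{proof}
Let $r=|H:N|$, assume that $d=\Fcd N$ is finite, and let $P\to\ZZ$ be a resolution for $N$ as in Lemma \ref{lem:perm}. Let $P_\bullet$ be the simplicial $\ZZ N$-module given by the Dold--Kan correspondence \cite[8.4.1]{Weibel}. In degree $n$ it has one summand $P_k$ for each monotone surjection $[n]\to[k]$ with $k\le d$. Apply the tensor induction functor
\[
 T(V)=\bigotimes_{tN\in H/N}t\otimes V
\]
in each degree, and let $Q$ be the normalised chain complex of the simplicial $\ZZ H$-module $T(P_\bullet)$. It is augmented over $T(\ZZ)=\ZZ$.

If $S$ is a proper $N$-set then $T(\ZZ[S])$ is the permutation module on the $H$-set $\prod_ttS$. This set is proper for $N$, and hence for $H$. Functors preserve retracts, so the terms of $Q$ are summands of proper permutation modules. If $n>rd$ then any $r$ monotone surjections $[n]\to[k_i]$ with $k_i\le d$ identify a common pair of consecutive vertices. So $T(P_\bullet)$ is spanned by degenerate elements in degree $n$, and $Q_n=0$.

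Let $K\le H$ be finite. Over $K$, the module $T(V)$ is naturally the tensor product, over $t\in K\backslash H/N$, of the tensor inductions from $K\cap N$ to $K$ of the modules $t\otimes V$. Each $t\otimes P\to\ZZ$ is a chain homotopy equivalence over $K\cap N$, so each $t\otimes P_\bullet\to\ZZ$ is a simplicial homotopy equivalence over $K\cap N$. Simplicial homotopies are preserved by degreewise tensor products and by any functor applied degreewise. Thus $Q\to\ZZ$ is a chain homotopy equivalence over $K$.

This shows that $\Fcd H\le rd$. By (G1) and (G2), $\Fcd H=\Gcd H\le\Gcd N\le d$.
\end{proof}

\begin{Theorem}\label{thm:ext}
If $N$ is a normal subgroup of $G$ then $\Fcd G\le\Fcd N+\Fcd G/N$.
\end{Theorem}
\begin{proof}
Assume that the right hand side is finite, and regard a resolution for $G/N$ as in Lemma \ref{lem:perm} as a complex of $\ZZ G$-modules. It is $\fF$-split, and the stabilisers involved contain $N$ with finite index. Apply Lemmas \ref{lem:finiteindex} and \ref{lem:stab}.
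\end{proof}

\section{Proper actions on contractible complexes}\label{sec:B}

In this section we prove Theorem \ref{thm:brown}. We build a group $N$ of cohomological dimension $2$ with an involution whose fixed subgroup is $\ZZ^2$, in such a way that the fundamental class of this $\ZZ^2$ dies in $N$ for a certain coefficient module of characteristic $2$. Smith theory then forces $3$-cells.

\subsection{An HNN extension}

Let $Y$ be the exterior of a hyperbolic link in $S^3$ with eight components, for instance a chain link \cite[\S 5]{NR}. Then $Y$ is a compact orientable aspherical $3$-manifold bounded by eight incompressible tori. Let $P=\pi_1Y$, and choose peripheral subgroups $T_0,\dots,T_7\cong\ZZ^2$, one for each torus. They are parabolic groups with distinct fixed points, so $T_0\cap T_j=1$ for $j\neq0$.

Orient $Y$ and give the tori the boundary orientation. For any $\ZZ P$-module $V$, Poincar\'e duality identifies $H_2(T_j,V)$ with $V^{T_j}$, and we write $\iota_j:V^{T_j}\to H_2(P,V)$ for the map induced by inclusion. Similarly $H_3(Y,\partial Y;V)\cong V^P$, so the exact sequence of the pair gives
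\begin{equation}\label{eq:lefschetz}
 \sum_{j=0}^7\iota_j(v_j)=0\iff v_0=v_1=\dots=v_7\in V^P .
\end{equation}

Let $A$ be the multiple HNN extension of $P$ with four stable letters $s_1,s_2,t_1,t_2$, where
\[
 s_1T_1s_1^{-1}=T_2,\qquad s_2T_3s_2^{-1}=T_4,\qquad t_1T_5t_1^{-1}=T_7,\qquad t_2T_6t_2^{-1}=T_7 ,
\]
and all four isomorphisms reverse orientation. Note that $T_7$ is used twice. The associated graph of spaces is a finite $3$-dimensional model for $\mathrm{B}A$.

\begin{Lemma}\label{lem:A}
Let $V$ be a $\ZZ A$-module. Then $H_n(A,V)=0$ for $n\ge3$, and the kernel of $V^{T_0}=H_2(T_0,V)\to H_2(A,V)$ is
\[
 \{v\in V^P\;:\;s_1v=s_2v=v=t_1v+t_2v\}.
\]
\end{Lemma}
\begin{proof}
The groups $P$ and $T_j$ have cohomological dimension $2$. The Mayer--Vietoris sequence therefore gives $H_n(A,V)=0$ for $n\ge4$, and an exact sequence
\[
 0\to H_3(A,V)\to V^{T_1}\oplus V^{T_3}\oplus V^{T_5}\oplus V^{T_6}\xrightarrow{\ \partial\ }H_2(P,V)\to H_2(A,V).
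\]
Because the identifications reverse orientation, for $u=(u_1,u_3,u_5,u_6)$ we have
\[
 \partial u=\iota_1(u_1)+\iota_2(s_1u_1)+\iota_3(u_3)+\iota_4(s_2u_3)+\iota_5(u_5)+\iota_6(u_6)+\iota_7(t_1u_5+t_2u_6).
\]
By \eqref{eq:lefschetz}, $\iota_0(v)+\partial u=0$ if and only if every $u_j$ equals $v$ and $v$ lies in the set in the statement. This identifies the kernel. Taking $v=0$ shows that $\partial$ is injective, so $H_3(A,V)=0$.
\end{proof}

\subsection{A twisted double}

Since $T_0$ meets the associated subgroups trivially, Britton's lemma shows that $T_0$ and the stable letters generate a free product
\[
 E=T_0*F(s_1,s_2)*F(t_1,t_2)\le A .
\]
Let $\sigma$ be the involution of $E$ which fixes $T_0$ pointwise and interchanges $s_i$ and $t_i$ for $i=1,2$. Define
\[
 G=A*_E(E\rtimes\langle\sigma\rangle).
\]
Let $N$ be the kernel of the retraction $G\to\langle\sigma\rangle$ which kills $A$. Then $G=N\rtimes\langle\sigma\rangle$, and the action on the Bass--Serre tree gives
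\[
 N=A*_EA',\qquad\text{where }A'=\sigma A\sigma .
\]

\begin{Lemma}\label{lem:N}
$N$ has a finite classifying space and $\cd N=2$.
\end{Lemma}
\begin{proof}
The first statement holds for $A$, $A'$ and $E$, and hence for $N$. So $\cd N$ is equal to the homological dimension of $N$ \cite[Theorem 4.6]{Bieri}. It is at least $2$, since $T_0\le N$.

Let $V$ be a $\ZZ N$-module. For $n\ge2$ we have $H_n(E,V)=H_n(T_0,V)$. By Lemma \ref{lem:A} and the Mayer--Vietoris sequence, $H_n(N,V)=0$ for $n\ge4$, and $H_3(N,V)$ consists of the $v\in V^{T_0}$ which die in both $H_2(A,V)$ and $H_2(A',V)$. Take such a $v$. Lemma \ref{lem:A} gives
\[
 v=t_1v+t_2v .
\]
Conjugation by $\sigma$ is an isomorphism $A\to A'$ which is the identity on $T_0$ and takes $s_i$ to $t_i$. Applied to $A'$, the same lemma therefore gives $t_1v=t_2v=v$. Hence $v=2v$, and $v=0$.
\end{proof}

\begin{Lemma}\label{lem:G}
$C_N(\sigma)=T_0$, and $G$ has a cocompact $3$-dimensional model for $\EFin G$.
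\end{Lemma}
\begin{proof}
The edge stabilisers in the Bass--Serre tree of $G$ lie in $N$, so $\sigma$ fixes exactly one vertex. Its centraliser must fix this vertex, so $C_N(\sigma)\le E$. By uniqueness of normal forms in a free product, the elements of $E$ fixed by $\sigma$ are those of $T_0$.

The group $E\rtimes\langle\sigma\rangle$ acts properly and cocompactly on the universal cover of the wedge of a flat torus with four circles. This space is $\mathrm{CAT}(0)$, so it is a $2$-dimensional model for the classifying space for proper actions of both $E\rtimes\langle\sigma\rangle$ and $E$. Together with the $3$-dimensional model for $A$, the usual construction for graphs of groups \cite[\S 4]{Luck} gives the required model.
\end{proof}

Let $k=\FF_4=\{0,1,\omega,\omega^2\}$. The groups $A$ and $A'$ retract onto the free group $F(s_1,s_2,t_1,t_2)$, by killing $P$ and $\sigma P\sigma$ respectively, and the two retractions agree on $E$. So there is a character $\chi:N\to k^\times$, trivial on $P$, with
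\[
 \chi(s_1)=\chi(s_2)=1,\qquad\chi(t_1)=\omega,\qquad\chi(t_2)=\omega^2 .
\]
Write $k_\chi$ for the corresponding one-dimensional $kN$-module.

\begin{Lemma}\label{lem:class}
The relative homology group $H_3(N,T_0;k_\chi)$ is non-zero.
\end{Lemma}
\begin{proof}
As $\omega+\omega^2=1$, Lemma \ref{lem:A} shows that $H_2(T_0,k_\chi)\cong k$ maps to zero in $H_2(A,k_\chi)$, and hence in $H_2(N,k_\chi)$.
\end{proof}

\subsection{Direct products}

Leary and Petrosyan bound $\Ocd$ from below by applying the K\"unneth formula to $\EFin$ relative to a singular set \cite[\S 4]{LP}. Our finite subgroups are $2$-groups and our coefficients have characteristic $2$, so a calculation of this kind applies to every $\FF_2$-acyclic proper complex.

\begin{Prop}\label{prop:lower}
Let $\Gamma=G^m\times\ZZ^r$. Every $\FF_2$-acyclic proper $\Gamma$-CW-complex $X$ has dimension at least $3m+r$.
\end{Prop}
\begin{proof}
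We may assume that $X$ is finite-dimensional. The torsion-free normal subgroup $\Lambda=N^m\times\ZZ^r$ acts freely on $X$. Let $V$ be the $k\Lambda$-module $k_\chi^{\otimes m}$, on which $\ZZ^r$ acts trivially, and let $\sigma_i$ be the copy of $\sigma$ in the $i^{\text{th}}$ factor of $\Gamma$.

For $I\subseteq\{1,\dots,m\}$, let $X_I$ be the fixed point set of the finite $2$-group $\langle\sigma_i:i\in I\rangle$, and let $\Lambda_I$ be the centraliser of this group in $\Lambda$. By Lemma \ref{lem:G}, $\Lambda_I$ is obtained from $\Lambda$ by replacing the $i^{\text{th}}$ factor $N$ with $T_0$ for each $i\in I$. By Smith theory $X_I$ is $\FF_2$-acyclic \cite[VII.10.5]{Brown}, so $C_*(X_I;k)$ is a free $k\Lambda_I$-resolution of $k$. The inclusions $X_J\subseteq X_I$, for $I\subseteq J$, give an $m$-dimensional cube of chain complexes
\begin{equation}\label{eq:cube}
 I\longmapsto\big(V\otimes_kC_*(X_I;k)\big)_{\Lambda_I}.
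\end{equation}
Let $\mathcal{T}$ be its total complex, in which the term indexed by $I$ is shifted up by $|I|$. We compute the homology of $\mathcal{T}$ in two ways.

\smallskip\noindent\emph{Claim: $H_j(\mathcal{T})=0$ for $j>\dim X$.}
Let $Z=\Lambda\backslash X$, and let $Z_I$ be the image of $X_I$ in $Z$. Suppose that $x$ and $\lambda x$ both lie in $X_I$, where $\lambda\in\Lambda$. For $i\in I$ the element $\sigma_i\lambda^{-1}\sigma_i\lambda$ of $\Lambda$ fixes $x$, so it is trivial. Thus $\lambda\in\Lambda_I$, and $Z_I=\Lambda_I\backslash X_I$.

Next suppose that $x\in X$, and that for each $i\in I$ there is a $\lambda_i\in\Lambda$ with $\lambda_ix\in X_{\{i\}}$. All the factors of $\Lambda$ except the $i^{\text{th}}$ preserve $X_{\{i\}}$, so we may take $\lambda_i$ in the $i^{\text{th}}$ factor. The product of the $\lambda_i$ then moves $x$ into $X_I$. Hence $Z_I=\bigcap_{i\in I}Z_{\{i\}}$.

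So \eqref{eq:cube} is the cube of cellular chain complexes, with local coefficients $V$, of the intersections of the subcomplexes $Z_{\{i\}}$ of $Z$. It follows that
\[
 H_*(\mathcal{T})\cong H_*\Big(Z,\bigcup_iZ_{\{i\}};V\Big),
\]
which proves the claim.

\smallskip\noindent\emph{Claim: $H_{3m+r}(\mathcal{T})\neq0$.}
Let $D_I$ be the tensor product of the bar resolutions over $k$ of the $m+1$ factors of $\Lambda_I$. These are free resolutions, and they are compatible with the inclusions $\Lambda_J\le\Lambda_I$. The augmentations give maps of cubes
\[
 \big(V\otimes C_*(X_I;k)\big)_{\Lambda_I}\longleftarrow\big(V\otimes C_*(X_I;k)\otimes D_I\big)_{\Lambda_I}\longrightarrow(V\otimes D_I)_{\Lambda_I}.
\]
For each $I$ they are induced by maps between free resolutions of $k$, so they are quasi-isomorphisms. The three total complexes therefore have the same homology. The one on the right is the tensor product of $C_*(\ZZ^r,k)$ with $m$ copies of the mapping cone of $C_*(T_0,k_\chi)\to C_*(N,k_\chi)$. By the K\"unneth formula, $H_{3m+r}(\mathcal{T})$ contains
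\[
 H_3(N,T_0;k_\chi)^{\otimes m}\otimes_kH_r(\ZZ^r,k),
\]
and this is non-zero by Lemma \ref{lem:class}.
\end{proof}

\begin{Theorem}\label{thm:brown}
Let $d$ and $n$ be integers with $2\le d\le n\le 3d/2$. There is a virtually torsion-free group $\Gamma$, with a cocompact model for $\EFin\Gamma$, such that
\[
 \vcd\Gamma=d\qquad\text{and}\qquad n_\Gamma=\gdFin\Gamma=n .
\]
Moreover, every $\FF_2$-acyclic proper $\Gamma$-CW-complex has dimension at least $n$.
\end{Theorem}
\begin{proof}
Put $m=n-d$ and $r=3d-2n$, so that $2m+r=d$ and $3m+r=n$, and let $\Gamma=G^m\times\ZZ^r$. The finite index subgroup $N^m\times\ZZ^r$ contains $\ZZ^d$, and it has cohomological dimension at most $d$ by Lemma \ref{lem:N}. So $\vcd\Gamma=d$. The product of $\mathbb{R}^r$ with $m$ copies of the model in Lemma \ref{lem:G} is a cocompact $n$-dimensional model for $\EFin\Gamma$. The lower bounds are Proposition \ref{prop:lower}.
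\end{proof}

In these examples $n_\Gamma$ grows linearly with $\Fcd\Gamma$, so they leave the following open. A positive answer would show that $\Fcd\Gamma<\infty$ implies $n_\Gamma<\infty$, which is asked in \cite[\S 4.5]{SJG}.

\begin{Question}
Is $n_\Gamma$ bounded above by a function of $\Fcd\Gamma$, as $\Gamma$ ranges over all groups?
\end{Question}

\end{document}
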